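\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide,cite}
\usepackage[hidelinks]{hyperref}

\title{\bf An exact probability measure for\\ de Sitter JT gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The double-trumpet density matrix of de Sitter Jackiw-Teitelboim (JT)
gravity has been argued to predict a flat distribution for the size of
the universe. That result is asymptotic, is restricted to genus zero,
needs a cutoff on the neck of the trumpet, and lacks an inner product.
We derive an exact version. The holographic trumpet wavefunctions,
including the contact term implied by their poles, are orthonormal with
respect to a positive conserved current. This fixes the Born rule and
makes the double trumpet the identity on a Hilbert space. For any window
of the dilaton velocity, the weight of an interval of sizes is
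proportional to its length, up to an error in length below
$2/(\lambda\phi_b)$, at all sizes and all dilaton values $\phi_b>0$. For
smooth windows away from threshold, all higher-genus corrections vanish
identically and the no-boundary term decays faster than any power of the
size. With a cutoff on the neck the distribution can be normalised.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A theory of the initial state should tell us how likely a large universe
is. The no-boundary proposal \cite{HH} gives a definite but unwelcome
answer: it favours small universes, in conflict with a long period of
inflation \cite{HHH,Malda}. It is therefore important to know whether
other contributions to the gravitational path integral change this
conclusion, preferably in a model where the question can be answered
without approximations.

Jackiw-Teitelboim (JT) gravity \cite{Teitelboim,Jackiw} with positive
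cosmological constant $\lambda^2$ is such a model \cite{MTY,CJM}. Its
amplitudes are assembled from ``trumpets'', which connect a geodesic
neck of size $\alpha$ to a circle of size $a=\sqrt h$ with dilaton value
$\phi_b$. They are known at infinite cutoff \cite{SSS,CJM} and at finite
cutoff \cite{IKTV,GPRS}. Two trumpets joined at their necks give a
connected contribution to the density matrix \cite{Page}, of the type of
a bra-ket wormhole \cite{CGM,FGK}. Buchm\"uller and Westphal
\cite{BW1,BW2} found that, for the trumpet selected by holography, the
diagonal element of this density matrix is flat in $a$.

Their result has four limitations. It holds only for $a\gg\kappa$, where
$\kappa$ is a cutoff on $\alpha$. It is restricted to genus zero. The
distribution cannot be normalised. Finally, the poles of the trumpets
prevented the construction of a Hilbert space in \cite{BW2}, so that the
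measure multiplying $|\psi|^2$ remained a choice.

Several related results are known. Held and Maxfield \cite{HM} obtained
a Hilbert space by group averaging, for flat factor ordering. The
dilaton was used as a clock, with the Klein-Gordon (KG) norm, in
\cite{NST}. At infinite cutoff, Cotler and Jensen derived an inner
product with measure $d\Phi/|\Phi|$, where $\Phi=\phi_b/a$, and showed
that the global amplitude is a projector at leading order
\cite{CJ1,CJ2,CJ3}. Closest to our subject, Blommaert and Levine
\cite{BL} argued in sine dilaton gravity, which has de Sitter (dS) JT
gravity as a limit, that the no-boundary state of an observer is the
identity and therefore yields a flat size distribution. They also
comment on topology change. Thus the link between an identity density
matrix and flatness is not ours. What has been missing, to our
knowledge, is a Born rule for the holographic wavefunctions at finite
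$\phi_b$, an error bound valid at all sizes, and control of the size
distribution at every genus.

In this paper we provide these, and thereby remove the four limitations.
We construct the Hilbert space of the holographic trumpets and show that
$|\psi|^2da/a$ is the only locally conserved Born rule. We then
condition on a window $w$ of the dilaton velocity, which a local
observer can measure. The weight of the sizes $a_1<a<a_2$ is
\begin{equation}\label{main}
 P([a_1,a_2]) = c_w\,(a_2-a_1+\delta)\ ,\qquad
 |\delta|<\frac{2}{\lambda\phi_b}\ ,
\end{equation}
with a constant $c_w$, for all $0\le a_1<a_2$ and all $\phi_b>0$. The
error $\delta$ tends to zero when the window is removed. For smooth
windows away from threshold, no higher-genus surface corrects
eq.~\eqref{main}.

The origin of the flat law differs from the one given in \cite{BW2}. The
measure $dh$ used there is not conserved, and with the conserved measure
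the cutoff $\kappa$ suppresses the largest universes like $da/a^2$.
Flatness is a property of the double trumpet without this cutoff, and it
survives in the range of sizes that the cutoff does not reach.

Section~\ref{sec:dm} fixes the setting. In section~\ref{sec:twf} we
determine the trumpet wavefunctions as distributions and diagonalise
their evolution. The inner product is constructed in
section~\ref{sec:hs}. Section~\ref{sec:pm} contains the derivation of
eq.~\eqref{main}, its normalised version, and the comparison with
\cite{BW2}. Higher topologies are treated in section~\ref{sec:genus},
and section~\ref{sec:sum} gives our conclusions. Two estimates are
proved in appendix~\ref{A:est}.

\section{Density matrix of de Sitter JT gravity}
\label{sec:dm}

We work in the setting of \cite{BW2}. The bulk action is
\begin{equation}
 S=\frac{1}{4\pi}\int d^2x\sqrt{-g}\,\phi\,(R-2\lambda^2)\ ,
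\end{equation}
and field space is the quadrant $h=a^2>0$, $\phi\geq0$ (``half
reduction''). We set $\lambda=1$ and write $\phi$ for $\phi_b$. The
constant $\lambda$ is restored in the results by $\phi\to\lambda\phi$.
The Wheeler-DeWitt (WDW) equation with Henneaux factor ordering
\cite{Henneaux} is
$(2h^{1/2}\partial_hh^{-1/2}\partial_\phi+\phi)\psi=0$. With
\begin{equation}
 \psi=\sqrt h\,\chi\ ,\qquad \tau=\frac{\phi^2}{4}\ ,
\end{equation}
it becomes
\begin{equation}\label{wdw}
 (\partial_h\partial_\tau+1)\chi=0\ .
\end{equation}

The classical solutions with a geodesic neck are
\begin{equation}
 ds^2=-dt^2+a^2d\theta^2\ ,\qquad a=\alpha\cosh t\ ,\qquad
 \phi=\pm m\sinh t\ ,
\end{equation}
where $\theta\sim\theta+2\pi$ and $m>0$ is the constant called $\phi_0$
in \cite{BW2}. At $\phi>0$ the two signs describe an expanding and a
contracting universe. The dilaton velocity and the expansion factor are
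\begin{equation}\label{omega}
 \omega=|\dot\phi|=\sqrt{\phi^2+m^2}\ ,\qquad
 \gamma=\frac a\alpha=\frac\omega m\ .
\end{equation}
The two constants of motion play different roles. The quantity
$m^2=-(\nabla\phi)^2-\phi^2$ is a local scalar. At given $\phi$ it fixes
$\omega$, the Hubble rate $|\dot a/a|=\phi/\omega$, and the time elapsed
since the neck. In contrast, a change of $\alpha$ is locally a rescaling
of $\theta$ and cannot be detected by local measurements.

The outgoing trumpet with Schwarzian asymptotics is
\cite{IKTV,BW2}
\begin{equation}\label{T+}
 \psi_{T+}(a,\phi;\alpha)=\frac{\sqrt h\,\phi}{2\sqrt x}\,
 H_1^{(2)}(\phi\sqrt x)=-\sqrt h\,\partial_hH_0^{(2)}(\phi\sqrt x)\ ,
 \qquad x=h-\alpha^2>0\ .
\end{equation}
The incoming trumpet is $\psi_{T-}=\psi_{T+}^*$, and
$\psi_T=\psi_{T+}+\psi_{T-}$ is the real trumpet. The double trumpet at
fixed $\phi$ is
\begin{equation}\label{rho}
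 \rho_\kappa(a,a')=\int_0^\kappa\alpha\,d\alpha\,
 \psi_T(a,\phi;\alpha)\,\psi_T(a',\phi;\alpha)\ .
\end{equation}
We write $\rho$ for $\rho_\infty$, and we add a subscript $+$ when the
integrand is replaced by $\psi_{T+}\psi_{T+}^*$. The trumpet \eqref{T+}
and the gluing rule \eqref{rho}, extended to higher genus in
section~\ref{sec:genus}, are the only input that we take from the path
integral.

\section{Trumpet wavefunctions}
\label{sec:twf}

To remove the cutoff $\kappa$ one needs the trumpet at and beyond its
pole, i.e.\ for $x\le0$. We continue eq.~\eqref{T+} through the lower
half of the $x$-plane, where the Hankel function decays. The opposite
choice grows like $e^{\phi\alpha}$ at large $\alpha$, and the integral
over the neck would diverge. For $\text{Im}\,x<0$ one has \cite{Watson}
\begin{equation}\label{H0}
 H_0^{(2)}(\phi\sqrt x)=\frac i\pi\int_0^\infty\frac{dp}{p}\,
 e^{-ipx-i\phi^2/4p}\ ,
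\end{equation}
and therefore
\begin{equation}\label{T+p}
 \psi_{T+}=-\frac{\sqrt h}{\pi}\int_0^\infty dp\,e^{-ipx-i\phi^2/4p}\ .
\end{equation}
For real $x$ this is a well-defined distribution, with leading
singularity $i\sqrt h/(\pi(x-i0))$. Complex conjugation amounts to
$p\to-p$. Hence $\psi_T$ is given by the same integral over all real
$p$, and the outgoing branch is its part with $p>0$.

The integral over all $p$ can be evaluated with Weber's formula
\cite{Watson},
\begin{equation}\label{weber}
 \int_0^\infty dh\,e^{iph}J_0(\omega\sqrt h)=\frac ip\,e^{-i\omega^2/4p}\ ,
 \qquad \text{Im}\,p>0\ .
\end{equation}
It shows that $\partial_x[\Theta(x)J_0(\phi\sqrt x)]$ has the Fourier
transform $e^{-i\phi^2/4p}$, so that
\begin{equation}\label{T}
 \psi_T=-2\sqrt h\,\partial_h\big[\Theta(x)J_0(\phi\sqrt x)\big]
 =\sqrt h\left(\Theta(x)\frac{\phi}{\sqrt x}J_1(\phi\sqrt x)
 -2\delta(x)\right) .
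\end{equation}
For $x>0$ this is the real trumpet of \cite{BW2}. The poles of the two
branches do not cancel completely, however, but leave a contact term.
Only this term survives at $\phi=0$, as it should for an amplitude that
starts from a circle of size $\alpha$.

Consider now a superposition
\begin{equation}\label{psif}
 \psi_f=\int_0^\infty\alpha\,d\alpha\,f(\alpha)\,\psi_T(a,\phi;\alpha)\ ,
 \qquad \chi_f=\frac{\psi_f}{a}\ .
\end{equation}
By eq.~\eqref{T}, $\chi_f$ vanishes for $h<0$. By eq.~\eqref{T+p}, its
Fourier transform in $h$ is
\begin{equation}\label{evol}
 \tilde\chi_f(p)=-e^{-i\phi^2/4p}\tilde f(p)\ ,\qquad
 \tilde f(p)=\int_0^\infty dh\,e^{iph}f(\sqrt h)\ .
\end{equation}
Thus the evolution in $\phi$ is multiplication by a phase.

A second representation is obtained from the Hankel transform
$f(\alpha)=\int_0^\infty m\,dm\,F(m)J_0(m\alpha)$. We first take $F$
smooth with compact support in $m>0$. Such states are dense, and we call
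them regular. Eq.~\eqref{weber} gives
\begin{equation}
 \tilde f(p)=\frac ip\int_0^\infty m\,dm\,F(m)\,e^{-im^2/4p}\ .
\end{equation}
The phase in eq.~\eqref{evol} replaces $m^2$ by $m^2+\phi^2=\omega^2$.
Transforming back with eq.~\eqref{weber}, and with eq.~\eqref{H0} for
the part with $p>0$, we find
\begin{equation}\label{hankel}
 \psi_f=-a\int_0^\infty m\,dm\,F(m)J_0(a\omega)\ ,\qquad
 \psi_{f+}=-\frac a2\int_0^\infty m\,dm\,F(m)H_0^{(2)}(a\omega)\ .
\end{equation}
Since $m\,dm=\omega\,d\omega$, the first expression is a Hankel
transform with support in $\omega\ge\phi$. The remaining modes,
$\omega<\phi$, have $m^2<0$ and describe big-bang geometries without a
neck.\footnote{If one drops the step function and the contact term in
eq.~\eqref{T}, and continues $J_1$ analytically to $x<0$, one obtains a
different solution. By Sonine's integral \cite{Watson} it equals
$a\int_0^\phi\omega\,d\omega\,J_0(a\omega)I_0(\alpha\sqrt{\phi^2-\omega^2})$,
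so it consists entirely of big-bang modes.}

The modes $J_0(a\omega)$ are eigenfunctions, with eigenvalue $m^2$, of
the operator
\begin{equation}\label{M}
 \mathcal M=-\partial_a^2-a^{-1}\partial_a-\phi^2
\end{equation}
acting on $\chi$. Up to a constant this is the radial Laplacian of a
plane with radius $a$, and it is self-adjoint on $L^2(a\,da)$. Because
$F$ does not depend on $\phi$, $\mathcal M$ is conserved. It is the
quantum version of the local scalar $m^2$.

\section{Hilbert space of the holographic trumpets}
\label{sec:hs}

Every solution of eq.~\eqref{wdw} obeys
\begin{equation}\label{current}
 \partial_\tau|\chi|^2+\partial_h|\partial_\tau\chi|^2
 =2\,\text{Re}\left[\partial_\tau\chi^*\,
 (\chi+\partial_h\partial_\tau\chi)\right]=0\ .
\end{equation}
Unlike the KG current, this current has two non-negative components. It
is a Dirac current: with $\eta=i\partial_\tau\chi$ the WDW equation
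reads $i\partial_h\eta=\chi$, and the two equations form the Dirac
equation in light-cone coordinates. Dirac square roots of the WDW
equation have been proposed before as a way to obtain positive
probabilities (see, for example, \cite{Dirac1,Dirac2}). Here no new
degrees of freedom are needed.

The density $|\chi|^2dh=2|\psi|^2da/a$ leads to the Born rule
\begin{equation}\label{born}
 dP=|\psi|^2\,\frac{da}{a}\ .
\end{equation}
No other local rule is conserved. To see this, suppose that
$\partial_\tau(\mu|\chi|^2)+\partial_hJ=0$ for all solutions, where
$\mu=\mu(h,\tau)$, and $J$ is a quadratic form in $\chi$ and its first
derivatives with coefficients depending on $h$ and $\tau$. It suffices
to consider real $\chi$, and we denote derivatives by subscripts. The
values of $\chi$, $\chi_h$, $\chi_\tau$ and $\chi_{hh}$ at an interior
point can be chosen independently. This is true even among the states
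\eqref{hankel}, because $J_0(a\omega)$, $\omega J_1(a\omega)$,
$\omega^{-1}J_1(a\omega)$ and $\omega^2J_0(a\omega)$ are linearly
independent functions of $\omega$. The term proportional to $\chi_{hh}$
must vanish, so $J$ does not depend on $\chi_h$. Writing
$J=A\chi^2+2B\chi\chi_\tau+C\chi_\tau^2$ and using $\chi_{h\tau}=-\chi$,
we obtain
\begin{equation}
 (\mu_\tau+A_h-2B)\chi^2+2(\mu+B_h-C)\chi\chi_\tau+C_h\chi_\tau^2
 +2A\chi\chi_h+2B\chi_h\chi_\tau=0\ .
\end{equation}
Hence $A=B=0$, $C=\mu$ and $\mu_h=\mu_\tau=0$. The function $\mu$ is
constant, which proves the claim.

The rule \eqref{born} also matches the gluing measure. Plancherel's
theorem applied to eq.~\eqref{evol} yields, for every $\phi\geq0$,
\begin{equation}\label{norm}
 \int_0^\infty\frac{da}{a}\,|\psi_f|^2
 =\int_0^\infty\alpha\,d\alpha\,|f|^2=\int_0^\infty m\,dm\,|F|^2\ .
\end{equation}
Equivalently,\footnote{As a check, let $\alpha'\to\alpha$ in the regular
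part of this integral. The product of the two Bessel terms gives
$\phi^2\int_0^\infty dz\,J_1^2(z)/z=\phi^2/2$. The cross term with the
contact term gives $-\phi^2/2$, and the two cancel.}
\begin{equation}\label{ortho}
 \int_0^\infty\frac{da}{a}\,\psi_T(a,\phi;\alpha)\,\psi_T(a,\phi;\alpha')
 =\frac1\alpha\,\delta(\alpha-\alpha')\ .
\end{equation}
The states $\psi_f$ with $f\in L^2(\alpha\,d\alpha)$ therefore form a
Hilbert space $\mathcal H$, with the trumpets as a continuous
orthonormal basis. Eq.~\eqref{hankel} extends to all of $\mathcal H$ by
continuity. At fixed $\phi$ it identifies $\mathcal H$ with the subspace
$\mathcal M\geq0$ of $L^2(da/a)$. The double trumpet without cutoff is
the projector onto this subspace,
\begin{equation}\label{proj}
 \rho(a,a')=a\,\delta(a-a')
 -aa'\int_0^\phi\omega\,d\omega\,J_0(a\omega)J_0(a'\omega)\ ,
\end{equation}
that is, the identity on $\mathcal H$.

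The norm can equally be evaluated on a line $h=\hat h$. From
eqs.~\eqref{wdw} and \eqref{T} one has
\begin{equation}
 \partial_\tau\chi_f(\hat h,\tau)=\int_0^{\hat h}dh'\,f(\sqrt{h'})\,
 J_0\big(2\sqrt{\tau(\hat h-h')}\big)\ .
\end{equation}
This is again a Hankel transform, so the flux
$\int_0^\infty d\tau\,|\partial_\tau\chi_f|^2$ equals
$\int_0^{\hat h}dh'\,|f|^2$. Trumpets with $\alpha^2>\hat h$ never cross
the line, and their weight is found on the segment $\phi=0$, $h>\hat h$.
Adding the two pieces reproduces the full norm. This resolves the
difficulty with lines of constant $h$ that was pointed out in
\cite{BW2}.

As an abstract space, $\mathcal H$ is the bounce sector of \cite{HM}.
The trumpets of that paper have an additional factor $p^{-1/2}$ in the
integrand \eqref{T+p}, which compensates the weight $p$ of the KG
product. This is why the KG product suits them but not the holographic
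trumpets. At fixed $\phi$ one has $|da/a|=|d\Phi/\Phi|$, so
eq.~\eqref{born} extends the asymptotic measure of \cite{CJ1,CJ2,CJ3} to
finite cutoff.

\section{Probability measures}
\label{sec:pm}

The diagonal element of eq.~\eqref{proj} is infinite, because a universe
of given size can have an arbitrarily large dilaton velocity. Finite
weights are obtained by asking a conditional question, as is natural in
a closed universe (for a recent discussion, see \cite{JRS}). The
condition should not itself refer to the size. As explained in
section~\ref{sec:dm}, this excludes a condition on $\alpha$, whereas any
local condition at fixed $\phi$ is a condition on $m$.

We therefore choose a bounded window $w(m)=u(m)^2$ of compact support,
with $u$ real, and replace $\rho$ by
$u(\sqrt{\mathcal M})\,\rho\,u(\sqrt{\mathcal M})$. This describes a
measurement on the boundary and leaves the path integral unchanged. The
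trumpet has $F(m)=J_0(m\alpha)$, so by eq.~\eqref{hankel} it is replaced
by
\begin{equation}\label{Tu}
 \psi^u_T(a,\phi;\alpha)=-a\int_0^\infty m\,dm\,u(m)\,
 J_0(m\alpha)J_0(a\omega)\ .
\end{equation}
The outgoing branch $\psi^u_{T+}$ of this state has
$\frac12H_0^{(2)}(a\omega)$ in place of $J_0(a\omega)$. The integral
over $\alpha$ now converges for $\kappa=\infty$, and Parseval's identity
for the Hankel transform gives
\begin{equation}\label{rhow}
 \rho^w(a,a)=a^2\int_\phi^\infty\omega\,d\omega\,w\,J_0^2(a\omega)\ ,\qquad
 \rho_+^w(a,a)=\frac{a^2}{4}\int_\phi^\infty\omega\,d\omega\,w\,
 |H_0^{(2)}(a\omega)|^2\ .
\end{equation}
We define
\begin{equation}
 c_w=\frac1\pi\int_\phi^\infty d\omega\,w\ ,\qquad
 \langle X\rangle=\frac{1}{\pi c_w}\int_\phi^\infty d\omega\,w\,X\ .
\end{equation}

In appendix~\ref{A:est} we show that, for all $0\le z_1<z_2$,
\begin{equation}\label{lemma}
 \left|\pi\int_{z_1}^{z_2}dz\,zJ_0^2(z)-(z_2-z_1)\right|<2\ .
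\end{equation}
Inserting eq.~\eqref{rhow} into the Born rule \eqref{born} and
substituting $z=a\omega$, we obtain
\begin{equation}\label{flat}
 \begin{split}
 P([a_1,a_2])&=\int_\phi^\infty\frac{d\omega}{\omega}\,w
 \int_{a_1\omega}^{a_2\omega}dz\,zJ_0^2(z)=c_w\,(a_2-a_1+\delta)\ ,\\
 |\delta|&<2\langle\omega^{-1}\rangle\le\frac2\phi\ .
 \end{split}
\end{equation}
This is the result \eqref{main}. It holds for every window, every
interval and every $\phi>0$.

For outgoing universes there is no interference between the branches,
and the bound holds pointwise. With
$\mathcal A(z)=\frac{\pi z}{2}|H_0^{(2)}(z)|^2$ and the inequality
\eqref{Abound}, eq.~\eqref{rhow} gives
\begin{equation}\label{flat+}
 \frac{dP_+}{da}=\frac{c_w}{2}\,\langle\mathcal A(a\omega)\rangle
 =\frac{c_w}{2}\,(1-\epsilon)\ ,\qquad
 0<\epsilon\le\frac{\langle\omega^{-2}\rangle}{8a^2}
 \le\frac{1}{8a^2\phi^2}\ .
\end{equation}
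The leading term is $w\,da\,d\omega/2\pi$. By eq.~\eqref{omega} this
equals $w\,d\alpha\,dm/2\pi$, which does not depend on $\phi$. It is
thus a measure on classical trajectories, as demanded in \cite{BW2},
namely the Liouville measure.

The window can now be removed. For $w=\Theta(\Lambda-m)$ and
$\omega_\Lambda=\sqrt{\phi^2+\Lambda^2}$, one has
$\langle\omega^{-1}\rangle=\ln(\omega_\Lambda/\phi)/(\omega_\Lambda-\phi)$,
which vanishes as $\Lambda\to\infty$. For any two bounded intervals $I$
and $I'$ of lengths $|I|$ and $|I'|$, eq.~\eqref{flat} then implies
\begin{equation}\label{exact}
 \lim_{\Lambda\to\infty}\frac{P(I)}{P(I')}=\frac{|I|}{|I'|}\ .
\end{equation}
With this local regulator the relative probabilities of the double
trumpet are exactly flat, however small $a$ and $\phi$ may be.

A normalised distribution is obtained by keeping $\kappa$ finite. Let
$u$ be smooth, with support in $[m_1,m_2]$ and $m_1>0$. We call such
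windows regular. By eqs.~\eqref{norm} and \eqref{lemma}, the conditioned
density matrix has the finite trace
\begin{equation}\label{Z}
 Z_\kappa=\int_0^\infty m\,dm\,w\int_0^\kappa\alpha\,d\alpha\,J_0^2(m\alpha)
 =\frac\kappa\pi\int_0^\infty dm\,w+\mathcal O(1)\ ,
\end{equation}
which is exactly independent of $\phi$. Let $\gamma_-$ and $\gamma_+$ be
the smallest and largest expansion factor $\gamma$ on $[m_1,m_2]$, and
fix $0<\varepsilon<1$. In appendix~\ref{A:est} we show that, for every
$N$ and large $\kappa$,
\begin{equation}\label{tails}
 \begin{split}
 &\rho^w_\kappa(a,a)/a=\rho^w(a,a)/a+\mathcal O(\kappa^{-N})\qquad
 \text{uniformly for } a\le(1-\varepsilon)\gamma_-\kappa\ ,\\
 &\int_{(1+\varepsilon)\gamma_+\kappa}^\infty\frac{da}{a}\,
 \rho^w_\kappa(a,a)=\mathcal O(\kappa^{-N})\ .
 \end{split}
\end{equation}
Using $d\omega=dm/\gamma$, the normalised probability of any interval
$I\subset[0,(1-\varepsilon)\gamma_-\kappa]$ is therefore
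\begin{equation}\label{normalised}
 P_\kappa(I)=\frac{\int dm\,w/\gamma}{\int dm\,w}\;\frac{|I|}{\kappa}
 +\mathcal O(\kappa^{-1})\ .
\end{equation}
Since $\gamma_-/\gamma_+\geq m_1/m_2$, this flat region carries at least
a fraction $(1-\varepsilon)m_1/m_2$ of the total probability as
$\kappa\to\infty$. For a narrow window the size is thus uniformly
distributed between $0$ and $\gamma\kappa$. At late times
$\gamma\simeq\phi/m$ is large, and the flat region extends far beyond
$\kappa$.

Let us compare this with the density $p_+=\rho_{\kappa+}(a,a)$ of
\cite{BW2}, which has a cutoff but no window. It can be computed in
closed form. The function $\mathcal N=|H_0^{(2)}|^2+|H_1^{(2)}|^2$
satisfies $\mathcal N'(z)=-2|H_1^{(2)}(z)|^2/z$. Substituting
$z=\phi\sqrt x$ we find, for $a>\kappa$,
\begin{equation}\label{BW}
 p_+=\frac{a^2\phi^2}{8}\left[\mathcal N\big(\phi\sqrt{a^2-\kappa^2}\big)
 -\mathcal N(\phi a)\right]\ \simeq\ \frac{\kappa^2\phi}{4\pi a}\ ,
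\end{equation}
where the last form holds for $a\gg\kappa,\phi^{-1}$. Multiplication by
$dh$ reproduces the flat law of \cite{BW2}. However,
$\int dh\,|\psi|^2$ is twice the expectation value of $h$, rather than a
norm. By eq.~\eqref{current} it grows with $\tau$ at the rate
$\int dh\,|\partial_\tau\chi|^2$ for regular states. The conserved
weight is instead
\begin{equation}\label{tail}
 p_+\,\frac{da}{a}\simeq\frac{\kappa^2\phi}{4\pi}\,\frac{da}{a^2}\ .
\end{equation}
This suppression is caused by the cutoff. A universe with
$\alpha<\kappa$ reaches a size $a\gg\kappa$ only if
$m\lesssim\kappa\phi/a$, that is, if
$\omega-\phi\lesssim\kappa^2\phi/2a^2$. Integrating the flat measure
$da\,d\omega/2\pi$ over this shrinking range gives precisely
eq.~\eqref{tail}.

\section{Higher topologies}
\label{sec:genus}

We now add a topological term with coefficient $S_0$ to the action and
sum over orientable surfaces. These are built by attaching trumpets to
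surfaces with geodesic boundaries \cite{SSS,CJM,CJ2}. As in the
finite-cutoff genus expansion of \cite{GPPS}, we take the cutoff to
affect only the trumpets. Closed components give an overall factor, and
the remaining terms are
\begin{align}
 \rho^{\text{tot}}(a,a')&=\rho(a,a')+\Psi(a)\Psi(a')^*\nonumber\\
 &\quad+\sum_{g\geq1}e^{-2gS_0}\int\alpha\,d\alpha\,\alpha'd\alpha'\,
 V_{g,2}(\alpha,\alpha')\,\psi_T(a,\phi;\alpha)\,\psi_T(a',\phi;\alpha')\ ,
 \label{tot}\\
 \Psi(a)&=e^{S_0}\Psi_{\text{NB}}(a)+\sum_{g\geq1}e^{(1-2g)S_0}
 \int\alpha\,d\alpha\,V_{g,1}(\alpha)\,\psi_T(a,\phi;\alpha)\ .
\end{align}
Here $\Psi_{\text{NB}}=\partial\psi_T/\partial(\alpha^2)$ at $\alpha=1$
is the no-boundary wavefunction \cite{BW2}, and the $V_{g,n}$ are
Weil-Petersson volumes continued to de Sitter space. By Mirzakhani's
theorem \cite{Mirzakhani} they are polynomials in the squared boundary
lengths. We use no other property, so the phases that arise in the
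continuation play no role.

Every term in these sums is finite, since $\psi_T$ vanishes for
$\alpha>a$. For $f=\alpha^{2k}$, eq.~\eqref{evol} holds at
$\text{Im}\,p>0$ with $\tilde f=k!\,(i/p)^{k+1}$. Differentiating
eq.~\eqref{weber} $k$ times with respect to $\omega^2$ then gives
\begin{equation}\label{monomial}
 \begin{split}
 \int_0^\infty\alpha\,d\alpha\,\alpha^{2k}\,\psi_T
 &=-k!\,a\left(-4\frac{\partial}{\partial m^2}\right)^kJ_0(a\omega)\Big|_{m=0}\\
 &=-k!\,a\left(\frac{2a}{\phi}\right)^kJ_k(a\phi)\ .
 \end{split}
\end{equation}
A monomial $\alpha^{2k}\alpha'^{2l}$ therefore contributes to $dP/da$
with an amplitude that grows like $a^{k+l}$. The smallness of $e^{-S_0}$
alone does not protect the flat law at large sizes.

However, eq.~\eqref{monomial} also shows that all these terms are
concentrated at the threshold $m=0$. Let $u$ be a regular window. The
operator $u(\sqrt{\mathcal M})$, with $u=0$ on the negative spectrum,
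acts on $\chi$ by convolution with a Schwartz function on the plane with
radius $a$. It multiplies $J_0(a\omega)$ by $u(m)$, and it commutes with
the derivatives in eq.~\eqref{monomial}, which grow only polynomially in
$a$. As $u$ vanishes near $m=0$, it annihilates every term
\eqref{monomial}.

The same result follows if the window is applied before integrating over
$\alpha$. By eq.~\eqref{Tu}, $\psi_T^u$ is the Hankel transform of a
smooth function of $m$ with compact support in $m>0$. It therefore
decays faster than any power of $\alpha$, and
\begin{equation}
 \int_0^\infty\alpha\,d\alpha\,J_0(m\alpha)\,\psi_T^u(a,\phi;\alpha)
 =-a\,u(m)J_0(a\omega)\ .
\end{equation}
Differentiating $2k$ times at $m=0$, we obtain
\begin{equation}\label{moments}
 \int_0^\infty\alpha\,d\alpha\,\alpha^{2k}\,\psi_T^u(a,\phi;\alpha)=0\ ,
 \qquad k=0,1,2,\dots\ .
\end{equation}
The argument applies without change to $\psi^u_{T+}$.

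Only the cylinder and the disk survive. To all orders in the genus
expansion, and for all $a$, $a'$ and $\phi$,
\begin{equation}\label{allorders}
 \rho^{\text{tot},w}(a,a')=\rho^w(a,a')
 +e^{2S_0}\,\Psi^u_{\text{NB}}(a)\,\Psi^u_{\text{NB}}(a')\ ,
\end{equation}
where, from eq.~\eqref{Tu},
\begin{equation}\label{NBu}
 \Psi^u_{\text{NB}}(a)=\frac a2\int_0^\infty dm\,m^2\,u(m)J_1(m)J_0(a\omega)\ .
\end{equation}
The conditioned no-boundary state is a regular element of $\mathcal H$,
with squared norm $\frac14\int dm\,m^3wJ_1^2(m)$. Being $a$ times the
Hankel transform of a smooth function of compact support, it decays
faster than any power of $a$. Together with eq.~\eqref{flat} this gives
\begin{equation}\label{final}
 P^{\text{tot}}([a_1,a_2])=c_w\,(a_2-a_1+\delta)+R\ ,\qquad
 |\delta|<\frac2\phi\ ,\qquad 0\le R\le C_N\,\frac{e^{2S_0}}{a_1^N}\ ,
\end{equation}
for every $N$, with constants $C_N$ that depend only on $u$ and $\phi$.
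The no-boundary term adds a finite weight at small sizes, and the
distribution of large universes is flat. A related fact is known for the
spectral form factor of anti-de Sitter JT gravity, where the
perturbative genus corrections are tied to the edge of the spectrum
\cite{BKY,SSYY}.

\section{Summary and conclusions}
\label{sec:sum}

We have turned the flat size distribution proposed in \cite{BW1,BW2}
into an exact statement. The poles of the holographic trumpets are not
an obstacle to a Hilbert space. They produce a contact term, and with
this term the trumpets are orthonormal for the measure $da/a$ at every
value of the dilaton. This measure is singled out in two independent
ways. It defines the only locally conserved Born rule, and it makes the
double trumpet a projector.

The resulting size distribution is flat to within the length
$2/(\lambda\phi_b)$ in any window of the dilaton velocity,
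eq.~\eqref{flat}. It is exactly flat when the window is removed,
eq.~\eqref{exact}, and it can be normalised when the neck is bounded,
eq.~\eqref{normalised}. In regular windows it receives no higher-genus
correction, eq.~\eqref{final}. The unconditioned density of \cite{BW2},
with fixed cutoff $\kappa$, does not itself give a flat conserved
probability, as eq.~\eqref{tail} shows.

Our results have limits. They concern pure JT gravity, they rest on the
trumpet and gluing rules stated in sections~\ref{sec:dm} and
\ref{sec:genus}, and the all-genus statement does not cover windows that
reach $m=0$. Moreover, they hold order by order in $e^{-S_0}$. The
diagonal element $\rho^w_+(a,a)\simeq c_wa/2$ grows linearly, like the
ramp of a spectral form factor \cite{SSS}. If a non-perturbative
completion turns this ramp into a plateau, the distribution would change
from $da$ to $da/a$ at sizes exponentially large in $S_0$. We have not
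derived this, and it remains an interesting question.

\appendix
\section{Estimates for Bessel integrals}
\label{A:est}

We first prove eq.~\eqref{lemma}. The function
$\mathcal A(z)=\frac{\pi z}{2}(J_0^2+Y_0^2)$ increases from $0$ to $1$
on $z>0$. The remainder of its asymptotic series has the sign of the
first omitted term and is bounded by it (\cite{Watson}, \S\S13.74,
13.75). Hence
\begin{equation}\label{Abound}
 0<1-\mathcal A(z)\le\min\left(1,\frac{1}{8z^2}\right) .
\end{equation}
Write $J_0+iY_0=\sqrt{2\mathcal A/\pi z}\;e^{i\vartheta}$. The Wronskian
of $J_0$ and $Y_0$ gives $\vartheta'=1/\mathcal A$, so that
\begin{equation}
 \pi zJ_0^2-1=\mathcal A\,(1+\cos2\vartheta)-1
 =-(1-\mathcal A)+\tfrac12\mathcal A^2\,(\sin2\vartheta)'\ .
\end{equation}
By eq.~\eqref{Abound}, the integral of $1-\mathcal A$ over all $z>0$ is
at most $1/\sqrt2$. Since $\mathcal A^2$ is non-negative and increasing,
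the second mean value theorem provides a point $\xi\in[z_1,z_2]$ with
\begin{equation}
 \frac12\int_{z_1}^{z_2}dz\,\mathcal A^2(\sin2\vartheta)'
 =\frac12\mathcal A^2(z_2)
 \big[\sin2\vartheta(z_2)-\sin2\vartheta(\xi)\big]\ .
\end{equation}
This has modulus at most $1$. The left-hand side of eq.~\eqref{lemma} is
therefore at most $1+1/\sqrt2<2$.

We turn to eq.~\eqref{tails}. For a regular window write
$\psi_T^u=-a\,G(a,\alpha)$, where $G$ is the integral in eq.~\eqref{Tu}.
We use two representations of the Bessel function,
\begin{equation}\label{reps}
 J_0(z)=\frac{1}{2\pi}\int_0^{2\pi}d\sigma\,e^{iz\cos\sigma}\ ,\qquad
 J_0(z)=e^{iz}b(z)+\text{c.c.}\ ,
\end{equation}
where $b=\frac12e^{-iz}H_0^{(1)}$. For each $n$, $z^nb^{(n)}(z)$ is
bounded when $z$ is bounded away from zero. On the support of $u$ one
has $1/\gamma_+\le d\omega/dm\le1/\gamma_-$.

Let $\alpha\geq1$ and $a\le(1-\varepsilon)\gamma_-\alpha$. We use the
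second representation for $J_0(m\alpha)$ and the first for
$J_0(a\omega)$. The amplitude $m\,u(m)\,b(m\alpha)$ has uniformly
bounded $m$-derivatives, and the phase
$\mathcal S=\pm m\alpha+a\omega\cos\sigma$ satisfies
\begin{equation}
 |\partial_m\mathcal S|\geq\alpha-a/\gamma_-\geq\varepsilon\alpha\ ,
\end{equation}
with all higher derivatives of order $\alpha$. Integrating by parts $N$
times gives $G=\mathcal O(\alpha^{-N})$, uniformly in $a$. For
$a\le(1-\varepsilon)\gamma_-\kappa$ this applies to all
$\alpha\geq\kappa$, so that
\begin{equation}
 0\le\frac{\rho^w(a,a)-\rho^w_\kappa(a,a)}{a}
 =a\int_\kappa^\infty\alpha\,d\alpha\,G^2=\mathcal O(\kappa^{3-2N})\ .
\end{equation}

Now let $a\geq1$ and $a\geq(1+\varepsilon)\gamma_+\alpha$, and exchange
the roles of the two representations. The phase
$\mathcal S=\pm a\omega+m\alpha\cos\sigma$ satisfies
\begin{equation}
 |\partial_m\mathcal S|\geq\frac{a}{\gamma_+}-\alpha
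 \geq\frac{\varepsilon a}{(1+\varepsilon)\gamma_+}\ ,
\end{equation}
and the same argument gives $G=\mathcal O(a^{-N})$, uniformly in
$\alpha$. Hence
\begin{equation}
 \int_{(1+\varepsilon)\gamma_+\kappa}^\infty a\,da
 \int_0^\kappa\alpha\,d\alpha\,G^2=\mathcal O(\kappa^{4-2N})\ .
\end{equation}
Since $N$ is arbitrary, this proves both parts of eq.~\eqref{tails}. The
constants depend on $u$, $\phi$, $\varepsilon$ and $N$.

\begin{thebibliography}{99}
\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, ``Wave function of the
 universe,'' Phys.\ Rev.\ D 28 (1983) 2960.
\bibitem{HHH} J.~B.~Hartle, S.~W.~Hawking and T.~Hertog, ``The classical
 universes of the no-boundary quantum state,'' arXiv:0803.1663.
\bibitem{Malda} J.~Maldacena, ``Comments on the no boundary wavefunction
 and slow roll inflation,'' arXiv:2403.10510.
\bibitem{Teitelboim} C.~Teitelboim, Phys.\ Lett.\ B 126 (1983) 41.
\bibitem{Jackiw} R.~Jackiw, Nucl.\ Phys.\ B 252 (1985) 343.
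\bibitem{MTY} J.~Maldacena, G.~J.~Turiaci and Z.~Yang, ``Two dimensional
 nearly de Sitter gravity,'' arXiv:1904.01911.
\bibitem{CJM} J.~Cotler, K.~Jensen and A.~Maloney, ``Low-dimensional de
 Sitter quantum gravity,'' arXiv:1905.03780.
\bibitem{SSS} P.~Saad, S.~H.~Shenker and D.~Stanford, ``JT gravity as a
 matrix integral,'' arXiv:1903.11115.
\bibitem{IKTV} L.~V.~Iliesiu, J.~Kruthoff, G.~J.~Turiaci and
 H.~Verlinde, ``JT gravity at finite cutoff,'' arXiv:2004.07242.
\bibitem{GPRS} L.~Griguolo, J.~Papalini, L.~Russo and D.~Seminara, ``A
 new perspective on dilaton gravity at finite cutoff,''
 arXiv:2512.21774.
\bibitem{Page} D.~N.~Page, ``Density matrix of the universe,'' Phys.\
 Rev.\ D 34 (1986) 2267.
\bibitem{CGM} Y.~Chen, V.~Gorbenko and J.~Maldacena, ``Bra-ket wormholes
 in gravitationally prepared states,'' arXiv:2007.16091.
\bibitem{FGK} A.~Fumagalli, V.~Gorbenko and J.~Kames-King, ``De Sitter
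 bra-ket wormholes,'' arXiv:2408.08351.
\bibitem{BW1} W.~Buchm\"uller and A.~Westphal, ``Density matrix of de
 Sitter JT gravity,'' arXiv:2603.29538.
\bibitem{BW2} W.~Buchm\"uller and A.~Westphal, ``Probability measures
 for de Sitter JT gravity,'' arXiv:2610.12174.
\bibitem{HM} J.~Held and H.~Maxfield, ``The Hilbert space of de Sitter
 JT: a case study for canonical methods in quantum gravity,''
 arXiv:2410.14824.
\bibitem{NST} K.~K.~Nanda, S.~K.~Sake and S.~P.~Trivedi, ``JT gravity in
 de Sitter space and the problem of time,'' arXiv:2307.15900.
\bibitem{CJ1} J.~Cotler and K.~Jensen, ``Isometric evolution in de
 Sitter quantum gravity,'' arXiv:2302.06603.
\bibitem{CJ2} J.~Cotler and K.~Jensen, ``Non-perturbative de Sitter
 Jackiw-Teitelboim gravity,'' arXiv:2401.01925.
\bibitem{CJ3} J.~Cotler and K.~Jensen, ``Inner products and closed
 universes,'' arXiv:2608.26253.
\bibitem{BL} A.~Blommaert and A.~Levine, ``Sphere amplitudes and
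 observing the universe's size,'' arXiv:2505.24633.
\bibitem{Henneaux} M.~Henneaux, Phys.\ Rev.\ Lett.\ 54 (1985) 959.
\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
 Functions}, 2nd ed., Cambridge University Press (1944).
\bibitem{Dirac1} H.~Yamazaki and T.~Hara, ``Dirac decomposition of
 Wheeler-DeWitt equation on the Bianchi class A models,''
 arXiv:gr-qc/0101066.
\bibitem{Dirac2} N.~Kan, T.~Aoyama, T.~Hasegawa and K.~Shiraishi,
 ``Eisenhart-Duval lift for minisuperspace quantum cosmology,''
 arXiv:2105.09514.
\bibitem{JRS} D.~L.~Jafferis, L.~Rozenberg and D.~Sarkar, ``Measurements
 in a closed universe,'' arXiv:2612.37835.
\bibitem{GPPS} L.~Griguolo, R.~Panerai, J.~Papalini and D.~Seminara,
 ``Nonperturbative effects and resurgence in JT gravity at finite
 cutoff,'' arXiv:2106.01375.
\bibitem{Mirzakhani} M.~Mirzakhani, ``Simple geodesics and
 Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces,''
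 Invent.\ Math.\ 167 (2007) 179.
\bibitem{BKY} A.~Blommaert, J.~Kruthoff and S.~Yao, ``An integrable road
 to a perturbative plateau,'' arXiv:2208.13795.
\bibitem{SSYY} P.~Saad, D.~Stanford, Z.~Yang and S.~Yao, ``A convergent
 genus expansion for the plateau,'' arXiv:2210.11565.
\end{thebibliography}

\end{document}
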